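# A short proof of the Weihrauch classification of PAC learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brattka and Chirache classified the problem of finding a PAC learner for a concept class, given positive information on the class and a bound on its VC dimension. Proper learning is equivalent to the limit operation. Learning within a negatively given hypothesis class is equivalent to Weak Kőnig's Lemma. Improper learning lies above the finitary DNC problem and strictly below Weak Kőnig's Lemma.

We give a short combinatorial proof. The three upper bounds come from empirical risk minimization over a decidable tree. The three lower bounds come from one class of pairwise disjoint sets. The proof also shows that improper learning is *equivalent* to the finitary DNC problem, which answers both open questions of their paper.

## 1. The theorem

### Learning problems

We use the definitions of Brattka and Chirache [BC]. A *hypothesis* is an element of $2^{\mathbb N}$, also viewed as a subset of $\mathbb N$. A *class* is a nonempty closed set $C\subseteq 2^{\mathbb N}$, and $T_C$ is the tree of finite prefixes of its members. A class can be given in three ways:

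- A *positive name* enumerates $T_C$.
- A *negative name* enumerates the complement of $T_C$. By compactness, this is equivalent to enumerating cylinders whose union is $2^{\mathbb N}\setminus C$.
- A *full name* decides $T_C$.

A set of hypotheses, or of strings of a common length, *shatters* a finite set of coordinates if it realizes every pattern on them. Its dimension $\mathrm{VC}$ is the supremum of the sizes of shattered sets.

A *learner* $A$ maps samples $S\in(\mathbb N\times\{0,1\})^*$ to hypotheses. It is given by its table of values $A(S)(x)$. For a distribution $\mu$ on $\mathbb N\times\{0,1\}$, put $L_\mu(h)=\mu\{(x,y):h(x)\ne y\}$. A pair $(A,m)$ *learns* $C$ if, for all $\mu$, all $i,j$ and all $n\ge m(i,j)$,

$$\Pr_{S\sim\mu^n}\Big[L_\mu(A(S))\le\inf_{c\in C}L_\mu(c)+2^{-i}\Big]>1-2^{-j}.$$

A pair that learns a class also learns all its subclasses.

Each problem below receives a positive name of $C$ and an integer $d\ge \mathrm{VC}(C)$. It must return a pair $(A,m)$ that learns $C$.

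- **Proper learning**, $\mathsf{PPAC}^+$: all values of $A$ must lie in $C$.
- **Relative learning**, $\mathsf{RPAC}$: a negative name of a class $H\supseteq C$ is also given, and all values of $A$ must lie in $H$.
- **Improper learning**, $\mathsf{IPAC}^+$: the values of $A$ are unrestricted.

For $\mathsf{PPAC}$ and $\mathsf{IPAC}$, the superscript $-$ means that $C$ has a negative name instead, and no superscript means a full name. The subscript $<d$, where $d\le\infty$, means that no bound is supplied but $\mathrm{VC}(C)<d$ is promised.

### Benchmark problems

We write $P\le_W Q$ if there are computable maps $\Phi,\Psi$ such that, for each name $p$ of a $P$-instance, $\Phi(p)$ names a $Q$-instance and $\Psi(p,y)$ solves $p$ whenever $y$ solves $\Phi(p)$. The reduction is *strong*, written $\le_{sW}$, if $\Psi$ does not use $p$.

Up to strong equivalence, the three benchmarks all take the same kind of input: a partial function $\varphi$ on $\mathbb N$, given by an enumeration of its graph.

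- $\lim$: for $\{0,1\}$-valued $\varphi$, **decide** the domain of $\varphi$. Equivalently, decide any enumerated set.
- $\mathsf{WKL}$: for $\{0,1\}$-valued $\varphi$, **extend** $\varphi$ to a total $\{0,1\}$-valued function. Equivalently, find a point in a negatively given nonempty closed subset of $2^{\mathbb N}$.
- $\mathsf{DNC}_*$: **avoid** $\varphi$. That is, find $q\ge2$ and $f:\mathbb N\to\{0,\dots,q-1\}$ with $f(e)\neq\varphi(e)$ for all $e\in\operatorname{dom}\varphi$.

These forms of $\lim$ and $\mathsf{WKL}$ are standard, as is the fact that any reduction to either of them can be made strong [BGP].

In [BC], an instance of $\mathsf{DNC}_*$ consists of negatively given sets $U_{e,q}\subseteq\{0,\dots,q-1\}$, each missing at most one element. A solution is a pair $(q,f)$ with $f(e)\in U_{e,q}$ for all $e$. This is strongly equivalent to our form. In one direction, remove $\varphi(e)$ from each $U_{e,q}$. In the other, let $\varphi\langle e,q\rangle$ be the element missing from $U_{e,q}$, and turn a solution $(q,f)$ into $(q,\,e\mapsto f\langle e,q\rangle)$.

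Prescribing $q$ gives the problem $\mathsf{DNC}_q$, so $\mathsf{DNC}_*\le_{sW}\mathsf{DNC}_q$. Finally, $\mathsf{ACC}_r$ receives an enumeration of at most one number below $r$, and must output a number below $r$ that is not enumerated. Clearly $\mathsf{ACC}_2\le_W\mathsf{WKL}$.

**Theorem 1.** *Let $2\le d<\infty$.*

**(a)** $\mathsf{PPAC}^{\pm}\equiv_{sW}\mathsf{PPAC}^{\pm}_{<d}\equiv_{sW}\mathsf{PPAC}^{+}_{<\infty}\equiv_{sW}\lim$, *for either sign.*

**(b)** $\mathsf{RPAC}\equiv_{sW}\mathsf{RPAC}_{<d}\equiv_{sW}\mathsf{WKL}$.

**(c)** $\mathsf{DNC}_*\le_{sW}\mathsf{IPAC}^+_{<d}\le_{sW}\mathsf{IPAC}^+\le_{sW}\mathsf{WKL}$. *No $\mathsf{ACC}_r$ with $r\ge2$ reduces to $\mathsf{IPAC}^+$, even with merely continuous $\Phi,\Psi$. In particular, $\mathsf{IPAC}^+<_W\mathsf{WKL}$.*

**(d)** $\mathsf{IPAC}^+\equiv_W\mathsf{DNC}_*$ *and* $\mathsf{IPAC}^+_{<d}\equiv_{sW}\mathsf{DNC}_*$.

### Previous work and what is new

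Parts (a)–(c) are the main results of [BC], which contains the only earlier proof I know. That proof has the following structure.

- The upper bound in (b) searches the space of all learners. It needs effective quantification over all probability distributions, and semicomputability of risks and failure probabilities.
- Part (c) passes through an auxiliary problem about witness functions. One translation uses the work of Delle Rose, Kozachinskiy, Rojas and Steifer [DKRS]. The other uses an argument of Sterkenburg [St] and the computable No Free Lunch theorem of Agarwal et al. [A+].
- Each of the three lower bounds has its own construction.

The proof below needs no computable analysis of distributions, no witness functions and no No Free Lunch theorem. It occupies Sections 2–4.

Part (d) is new, and it answers both questions in the conclusion of [BC]. The problems $\mathsf{IPAC}^+_{<d}$, $2\le d<\infty$, do not form a strict hierarchy: they are all equivalent. Each of them reduces to every $\mathsf{DNC}_q$.

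We import one result from learning theory, which [BC] also assumes. It is the classical theorem whose computational content is being measured.

**Fact** ([VC, BEHW]; see [SB, Theorem 6.8 and Corollary 4.4]). *There are functions $m_D$, computable uniformly in $D$, with the following property. If $\mathrm{VC}(G)\le D$ and $A(S)$ is always a member of $G$ with the fewest errors on $S$, then $(A,m_D)$ learns $G$.*

One may take $m_D(i,j)=a\,4^i(D+j+1)$ for an absolute integer constant $a$. The explicit formula printed in [BC] is the rate for the realizable case, but only computability matters here.

## 2. Upper bounds: enclose the class in a decidable tree

**Lemma 2.** *From a full name of a class $G$ and a bound $D\ge\mathrm{VC}(G)$, one can compute a learner $A$ with values in $G$ such that $(A,m_D)$ learns every class $C\subseteq G$.*

*Proof.* Given $S$, take the least $k$ exceeding all its points. Among the strings of length $k$ in $T_G$, choose the first with the fewest errors on $S$. Output its leftmost infinite extension in $T_G$, which is computable because $T_G$ has no dead ends. Apply the Fact. ∎

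It therefore suffices to find a suitable $G\supseteq C$ in each case.

### 2.1. Proper learning reduces to $\lim$

From a positive or a negative name, $\lim$ decides $T_C$. Take $G=C$.

From a positive name we can also enumerate the sizes of the sets shattered by $C$. The same application of $\lim$ can decide this set of sizes. So for positive names a finite dimension need not be supplied.

### 2.2. Relative learning reduces to $\mathsf{WKL}$

Consider the sets $T\subseteq\{0,1\}^*$ such that:

1. $T$ is closed under prefixes and has no dead ends;
2. $T_C\subseteq T\subseteq T_H$;
3. each level of $T$ has dimension at most $d$.

Any violation is visible in a finite part of $T$ and of the input names, and $T_C$ satisfies all three conditions. So these sets $T$ form a negatively given nonempty closed subset of Cantor space, and $\mathsf{WKL}$ finds one.

Let $G$ be its set of infinite paths. Then $T_G=T$, $C\subseteq G\subseteq H$ and $\mathrm{VC}(G)\le d$. Apply Lemma 2.

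### 2.3. Improper learning reduces to $\mathsf{DNC}_*$

For improper learning it is enough to enclose each level of $T_C$ separately. The next lemma is a streamlined form of the zero-padding idea in [DKRS].

**Lemma 3.** *Suppose we are given $D$ and can decide sets $E_k\subseteq\{0,1\}^k$, uniformly in $k$. Suppose $E_k$ contains level $k$ of $T_C$ and $\mathrm{VC}(E_k)<D$. Then we can compute a pair that learns $C$.*

*Proof.* Write $h|k$ for $h(0)\cdots h(k-1)$, and put

$$G=\{h:\ h|k\in E_k\text{ for every }k\text{ with }h(k)=1\}.$$

This is a closed set containing $C$. A string that obeys the condition at all its positions can be extended by zeros, so $T_G$ is decidable. If $G$ shatters a set $F$ with maximum $k$, then $E_k$ shatters $F\setminus\{k\}$. Hence $\mathrm{VC}(G)\le D$, and Lemma 2 applies. ∎

To obtain the $E_k$, we use $\mathsf{DNC}_*$ to shorten a list of candidates. This is in the spirit of the avoidance arguments of Greenberg and Miller [GM].

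*The instance.* A *$k$-history* is a nonempty sequence of distinct strings of length $k$. There are finitely many for each $k$. The positive name of $C$ lists level $k$ of $T_C$ in some order, and omitting repetitions gives a $k$-history $\theta_k$. Call a $k$-history *true* if it is an initial segment of $\theta_k$. The true histories can be enumerated from the name.

A *question* is a tuple $(\eta_0,\dots,\eta_{t-1})$ of $k$-histories, for some $k$ and $t$, none of which is an initial segment of another. At most one entry of a question is true. Code the questions by numbers $e$, and set $\varphi(e)=i$ if entry $i$ of question $e$ is true.

*Using a solution.* Let $(q,f)$ be a $\mathsf{DNC}_*$-solution for $\varphi$. Cross out:

- entry $f(e)$ of each question $e$ that has exactly $q$ entries;
- each history whose set of strings has dimension greater than $d$.

Let $E_k$ be the set of strings that occur in the surviving $k$-histories. It is computable from $q,f,d$, since only finitely many questions concern $k$. True histories are never crossed out, so $E_k$ contains level $k$ of $T_C$.

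At most $q-1$ surviving $k$-histories are maximal under extension. Indeed, any $q$ of them would form a question, and one would have been crossed out. Thus $E_k$ is a union of at most $q-1$ sets of dimension at most $d$.

It follows that $\mathrm{VC}(E_k)<D:=(q-1)(d+1)$. To see this, split any $D$ coordinates into $q-1$ groups of size $d+1$. On the $j$th group, choose a pattern missed by the $j$th set. The union misses the combined pattern.

Lemma 3 now gives a pair that learns $C$. After the oracle call we used only $q$, $f$ and $d$, so the reduction is strong when $d$ is fixed.

## 3. Lower bounds: one class

### 3.1. A finite test

Suppose $(A,m)$ learns $C$, and put $n=m(3,1)$. Let $B$ be a nonempty finite set of points and let $c$ be a hypothesis. Call a tuple $(x_1,\dots,x_n)\in B^n$ *good for $c$* if

$$A\big((x_1,c(x_1)),\dots,(x_n,c(x_n))\big)$$

differs from $c$ on at most $1/8$ of $B$. Say that $c$ *passes on $B$* if more than half of the tuples are good for it. This is decidable from $A,n,c,B$.

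Applying the definition of learning to the uniform distribution on $\{(x,c(x)):x\in B\}$ gives:

$$\text{every }c\in C\text{ passes on every }B. \tag{$*$}$$

The next lemma is the packing argument of Benedek and Itai [BI].

**Lemma 4.** *Let $q=2^{n+1}$. If any two of $c_0,\dots,c_{q-1}$ differ on half of $B$, then some $c_i$ does not pass on $B$.*

*Proof.* No hypothesis is within $1/8$ of two different $c_i$ on $B$. A tuple has at most $2^n$ labelings, so it is good for at most $2^n=q/2$ of the $c_i$. By averaging, some $c_i$ has at most half of the tuples good for it. ∎

### 3.2. The class

Coding into disjoint blocks is familiar from [A+, St, DKRS], and tests on a single point are used in [BC]. We choose the blocks so that one class serves all three reductions.

Identify $\mathbb N$ computably with the set of pairs $(e,F)$, where $e\in\mathbb N$ and $F\subseteq\mathbb N$ is finite. Define

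$$c_{e,i}=\{(e,F):i\in F\}.$$

Given a partial function $\varphi$, put

$$
\begin{aligned}
C_\varphi&=\{\varnothing\}\cup\{c_{e,i}:\varphi(e)=i\},\\
H_\varphi&=\{\varnothing\}\cup\{c_{e,i}:\varphi(e)=i\text{ or }\varphi(e)\text{ is undefined}\}.
\end{aligned}
$$

Then $C_\varphi\subseteq H_\varphi$. The members of $C_\varphi$ are pairwise disjoint, so $\mathrm{VC}(C_\varphi)\le1$.

A point $(e,F)$ lies only in the sets $c_{e,i}$ with $i\in F$. So a string containing a $1$ is a prefix of only finitely many $c_{e,i}$, and we can list them. In particular, $\varnothing$ is the only possible accumulation point, and both families are closed.

From $\varphi$ we get a positive name of $C_\varphi$ by listing the prefixes of its members. We get a negative name of $H_\varphi$ by rejecting a string containing a $1$ once every $c_{e,i}$ on its list has been ruled out.

### 3.3. Decoding a learner

Let $(A,m)$ learn $C_\varphi$, and let $n=m(3,1)$.

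In the first two reductions $\varphi$ is $\{0,1\}$-valued. Put $z_e=(e,\{0,1\})$, and let $h_e$ be the output of $A$ on $n$ copies of $(z_e,1)$. By $(*)$ with $B=\{z_e\}$, we have $z_e\in h_e$ whenever $\varphi(e)$ is defined.

**A proper learner decides the domain of $\varphi$.** If $\varphi(e)$ is undefined, no member of $C_\varphi$ contains $z_e$. Hence $e\in\operatorname{dom}\varphi$ if and only if $z_e\in h_e$. This proves $\lim\le_{sW}\mathsf{PPAC}^+_{<2}$.

For negative information, use instead

$$C^-_\varphi=\{\varnothing\}\cup\{c_{e,0}:\varphi(e)\text{ is undefined}\}.$$

It has dimension at most $1$, and it has a negative name just as $H_\varphi$ does. The same test gives the opposite answer, so $\lim\le_{sW}\mathsf{PPAC}^-_{<2}$.

**A learner with values in $H_\varphi$ extends $\varphi$.** If $\varphi(e)$ is defined, the only member of $H_\varphi$ containing $z_e$ is $c_{e,\varphi(e)}$. So $h_e=c_{e,\varphi(e)}$, and its value at the point $(e,\{1\})$ is $\varphi(e)$. Thus $e\mapsto h_e(e,\{1\})$ is a total extension of $\varphi$. This proves $\mathsf{WKL}\le_{sW}\mathsf{RPAC}_{<2}$.

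**Any learner avoids $\varphi$.** Now let $\varphi$ be arbitrary. Put $q=2^{n+1}$ and

$$B_e=\{(e,F):F\subseteq\{0,\dots,q-1\}\}.$$

Any two of $c_{e,0},\dots,c_{e,q-1}$ differ on exactly half of $B_e$. By Lemma 4, we can compute the least $f(e)<q$ such that $c_{e,f(e)}$ does not pass on $B_e$. By $(*)$ we have $c_{e,f(e)}\notin C_\varphi$, so $f(e)\ne\varphi(e)$. This proves $\mathsf{DNC}_*\le_{sW}\mathsf{IPAC}^+_{<2}$.

## 4. The separation

By §2.3, it suffices to separate $\mathsf{ACC}_r$ from $\mathsf{DNC}_*$, and this no longer involves learning. The statement is a form of the known strictness of the DNC hierarchy [J, BHK]. We prove it with the common-solution idea that [BC] applies to witness functions.

**Lemma 5.** *For $r\ge2$, there is no continuous reduction of $\mathsf{ACC}_r$ to $\mathsf{DNC}_*$.*

*Proof.* Suppose $\Phi,\Psi$ form one. Let $p$ be a name that enumerates nothing. Let $p_{i,s}$ agree with $p$ for $s$ steps and then enumerate $i$.

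Put $q=r+2$. For each $s$, some $f_s:\mathbb N\to\{0,\dots,q-1\}$ avoids all $r+1$ partial functions

$$\Phi(p),\ \Phi(p_{0,s}),\ \dots,\ \Phi(p_{r-1,s}).$$

By compactness, a subsequence of $(f_s)$ converges to some $f$, and $f$ still avoids $\Phi(p)$. So $\Psi(p,(q,f))$ is a number $i<r$. By continuity, $\Psi(p_{i,s},(q,f_s))=i$ for all large $s$ in the subsequence. But $i$ is the forbidden answer for $p_{i,s}$. ∎

**Proof of Theorem 1.** Each learning problem $P$ satisfies $P_{<2}\le_{sW}P_{<d}\le_{sW}P$ and $P_{<2}\le_{sW}P_{<\infty}$. Taking $H=2^{\mathbb N}$ gives $\mathsf{IPAC}^+\le_{sW}\mathsf{RPAC}$. Sections 2 and 3 therefore give all the stated reductions. Lemma 5 and §2.3 give the separation. ∎

**Remarks.**

1. The learner in §2.1 is an empirical risk minimizer for $C$. Conversely, any such minimizer for $C_\varphi$ or $C^-_\varphi$ learns that class properly with $m_1$. So finding a minimizer from a positive or a negative name is also strongly equivalent to $\lim$. Similarly, §2.2 always returns $m_d$, so (b) also holds when this sample complexity is prescribed.

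2. As in [BC], probabilistic algorithms are ruled out. Let $\varphi(e)$ be the output of program $e$ on input $e$. Then $C_\varphi$ has a computable positive name, and every learner for it computes a bounded diagonally noncomputable function. Such functions have PA degree [J], and the oracles that compute one form a null set [JS].

## 5. The other cases

This section is not needed for Theorem 1. It shows that the same tools classify the VC dimension itself and the other input conventions of [BC].

Let $\mathsf{VCdim}$ be the problem of computing $\mathrm{VC}(C)$, with superscripts as before. Let $\mathsf{SORT}$ return the number of zeros of a binary sequence. In both problems a finite answer $k$ is written $0^k1^\omega$, and $\infty$ is written $0^\omega$. The *jump* $P'$ is $P$ with its input name given as the limit of a sequence. The *product* $P\times Q$ solves one instance of each problem. Finally, $\mathsf C_{\mathbb N}$ finds an element of a nonempty subset of $\mathbb N$ from an enumeration of its complement.

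**Theorem 6.**

1. $\mathsf{VCdim}\equiv_{sW}\mathsf{VCdim}^+\equiv_{sW}\mathsf{SORT}$ *and* $\mathsf{VCdim}^-\equiv_{sW}\mathsf{SORT}'$.
2. $\mathsf{PPAC}$, $\mathsf{IPAC}$ *and* $\mathsf{IPAC}^-$ *are computable.*
3. *Without a dimension bound,*

$$
\begin{aligned}
\mathsf{PPAC}_{<\infty}&\equiv_{sW}\mathrm{id}\times\mathsf C_{\mathbb N},
&\mathsf{PPAC}^-_{<\infty}&\equiv_{sW}\lim\times\mathsf C_{\mathbb N}',\\
\mathsf{RPAC}_{<\infty}&\equiv_{sW}\mathsf{WKL}\times\mathsf C_{\mathbb N},
&\mathsf{IPAC}^+_{<\infty}&\equiv_{W}\mathsf{DNC}_*\times\mathsf C_{\mathbb N}.
\end{aligned}
$$

The last equivalence is new; [BC] gives upper and lower bounds for that problem. The other statements are due to [BC].

*Proof of (1).* From a positive name, enumerate the positive sizes of shattered sets. Write one $0$ for each new size, and write $1$s while waiting. This gives $\mathsf{VCdim}\le_{sW}\mathsf{VCdim}^+\le_{sW}\mathsf{SORT}$. A negative name yields a sequence converging to a full name, so $\mathsf{VCdim}^-\le_{sW}\mathsf{VCdim}'\le_{sW}\mathsf{SORT}'$. Here we use that jumps preserve strong reductions [BGP].

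Conversely, the power set $\mathcal P(W)$ of $W\subseteq\mathbb N$ is a class of dimension $|W|$. Given $p$, take $W=p^{-1}(0)$. This gives a full name of $\mathcal P(W)$. Given instead a sequence $p_s\to p$, take

$$W=\{\langle k,s\rangle:\ p_t(k)=0\text{ for all }t\ge s,\text{ and either }s=0\text{ or }p_{s-1}(k)\ne0\}.$$

We can enumerate the complement of $W$, which gives a negative name of $\mathcal P(W)$. In both cases $W$ has exactly one element for each zero of $p$.

*Proof of (2).* For full names, use Lemma 2. For a negative name, delete rejected strings from $\{0,1\}^k$ until the remaining set $E_k$ has dimension at most $d$. Then use Lemma 3.

*Proof of (3).* Let $Z$ be the problem of bounding the number of zeros in a binary sequence that has finitely many. This is the usual boundedness principle, and $Z\equiv_W\mathsf C_{\mathbb N}$. This equivalence becomes strong after taking the product with $\mathrm{id}$ or $\mathsf{WKL}$. Also $(\mathrm{id}\times P)'\equiv_{sW}\lim\times P'$ for every $P$. These standard facts [BGP] allow us to replace $\mathsf C_{\mathbb N}$ by $Z$ throughout.

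For the upper bounds, the proof of (1) shows that $Z$ supplies a dimension bound from a positive name.

- Lemma 2 gives $\mathsf{PPAC}_{<\infty}\le_{sW}\mathrm{id}\times Z$. Taking jumps gives $\mathsf{PPAC}^-_{<\infty}\le_{sW}\lim\times Z'$.
- The instance $\varphi$ in §2.3 does not depend on $d$. Hence $\mathsf{IPAC}^+_{<\infty}\le_{sW}\mathsf{DNC}_*\times Z$.
- For relative learning, form the closed set of §2.2 for every $d$. Stop removing cylinders from it if the next removal would make it empty. This never happens when $d\ge\mathrm{VC}(C)$. Apply $\mathsf{WKL}$ to the product of these sets, and use $Z$ to select a valid $d$.

For the lower bounds, take two disjoint copies of the domain. On the first, put the class that codes the first factor: a singleton $\{g\}$ for $\mathrm{id}$, the class $C^-_\varphi$ for $\lim$, and $C_\varphi$ for $\mathsf{WKL}$ or $\mathsf{DNC}_*$. On the second, put the class $\mathcal P(W)$ from (1), where $W$ is now finite. Form the product class. In the relative case, allow the hypotheses in $H_\varphi\times2^{\mathbb N}$.

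Let $(A,m)$ be a solution for the product. Restricting samples and hypotheses to the first copy gives a solution for the first class. This recovers $g$, or solves the first factor by §3.3.

Now put $q=2^{m(3,1)+1}$. If $|W|\ge2^q$, identify a subset $B\subseteq W$ with the block $B_0$ of §3.3. The product class shatters $B$, so it has $q$ members any two of which differ on half of $B$. This contradicts $(*)$ and Lemma 4. Hence $|W|<2^q$, which solves $Z$ or $Z'$. ∎

## References

[A+] S. Agarwal, N. Ananthakrishnan, S. Ben-David, T. Lechner, R. Urner. On learnability with computable learners. *ALT 2020*.

[BC] V. Brattka, G. Chirache. Uniform computability of PAC learning. arXiv:2601.18663, 2026.

[BEHW] A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth. Learnability and the Vapnik–Chervonenkis dimension. *J. ACM* 36 (1989), 929–965.

[BGP] V. Brattka, G. Gherardi, A. Pauly. Weihrauch complexity in computable analysis. In *Handbook of Computability and Complexity in Analysis*, Springer, 2021.

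[BHK] V. Brattka, M. Hendtlass, A. Kreuzer. On the uniform computational content of computability theory. *Theory Comput. Syst.* 61 (2017).

[BI] G. Benedek, A. Itai. Learnability with respect to fixed distributions. *Theoret. Comput. Sci.* 86 (1991), 377–389.

[DKRS] V. Delle Rose, A. Kozachinskiy, C. Rojas, T. Steifer. Find a witness or shatter: the landscape of computable PAC learning. *COLT 2023*; arXiv:2302.04731.

[GM] N. Greenberg, J. S. Miller. Diagonally non-recursive functions and effective Hausdorff dimension. *Bull. London Math. Soc.* 43 (2011).

[J] C. Jockusch. Degrees of functions with no fixed points. In *Logic, Methodology and Philosophy of Science VIII*, North-Holland, 1989.

[JS] C. Jockusch, R. Soare. $\Pi^0_1$ classes and degrees of theories. *Trans. Amer. Math. Soc.* 173 (1972).

[SB] S. Shalev-Shwartz, S. Ben-David. *Understanding Machine Learning*. Cambridge University Press, 2014.

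[St] T. Sterkenburg. On characterizations of learnability with computable learners. *COLT 2022*; arXiv:2202.05041.

[VC] V. Vapnik, A. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.* 16 (1971).
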